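\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mdalg}{Algorithm}
\newenvironment{Algorithm}{\begin{framed}\begin{mdalg}}{\end{mdalg}\end{framed}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\orc}{\mathtt{ORC}}
\newcommand{\Test}{\mathtt{Test}}
\newcommand{\Sample}{\mathtt{Sample}}
\newcommand{\Label}{\mathtt{Label}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Learning-augmented Maximum Independent Set:\\ Exact Solutions from Linearly Many Queries\\ and the Square-root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
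\maketitle

\begin{abstract}
We consider the Maximum Independent Set (MIS) problem with an oracle that tells whether a vertex lies in a fixed optimal solution and is right with probability $1/2+\eps$. Braverman, Dharangutte, Shah and Wang gave an $O(\sqrt{\Delta\log n}/\eps)$-approximation when each vertex has one fixed answer, where $\Delta$ is the maximum degree. When repeated queries are independent, they gave a constant-factor approximation with $O(n/\eps^2)$ queries.

For repeated queries, we show that $O(n/\eps^2)$ queries suffice to find an \emph{exact} maximum independent set in polynomial time. This bound is optimal unless $\mathsf{W[1]}$ has randomized fixed-parameter algorithms. For fixed answers, we obtain the ratio $O(\sqrt{\Delta}/\eps)$ with any constant success probability. We also prove that the ratio $(\sqrt\Delta/\eps)^{1-\eta}$ is out of reach for every $\eta>0$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
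\end{abstract}

\section{Introduction}

An independent set of a graph $G=(V,E)$ is a set of pairwise non-adjacent vertices, and the \emph{maximum independent set} (MIS) problem asks for a largest one. On $n$-vertex graphs, even an $n^{1-\eta}$-approximation is NP-hard for every $\eta>0$ \cite{Has99,Zuc07}.

\paragraph{Learning-augmented algorithms.}
One way around such barriers is to give the algorithm unreliable predictions about an optimal solution. Cohen-Addad et al.\ \cite{CDGLP24} and Ghoshal, Makarychev and Makarychev \cite{GMM25} did so for Max-Cut and other constraint satisfaction problems. The work closest to ours is that of Braverman, Dharangutte, Shah and Wang \cite{BDSW24}, who introduced the model for MIS. To our knowledge, their bounds are the best known in it. Aamand et al.\ \cite{ACGSW25} obtained a constant ratio for fixed $\eps$ in a different model, where every edge carries predictions for its endpoints. Exact solutions from predictions are known for some permutation problems \cite{BEFPX25}, and for subset problems in exponential time \cite{BDS26}.

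Braverman et al.\ asked whether their $\sqrt\Delta/\eps$ ratio can be beaten. They also suspected that recovering a $1-o(1)$ fraction of an optimal solution takes $\omega(n)$ repeated queries. Both problems belong to the following question:
\begin{center}
\emph{What is the best that a polynomial-time algorithm can do for MIS with linearly many noisy queries?}
\end{center}

\subsection{The models and our contributions}

\paragraph{The oracle model.}
We use the model of \cite{BDSW24}. A maximum independent set $I^*$ is fixed. The answer $\orc(v)\in\{0,1\}$ equals the indicator of $v\in I^*$ with probability $1/2+\eps$, independently for different vertices. The algorithm knows $G$ and $\eps$. There are two settings.

\begin{itemize}
\item \textbf{Persistent noise.} Each answer is drawn once. We give an $O(\sqrt{\Delta\log(1/\delta)}/\eps)$-approximation with failure probability $\delta$ (Theorem~\ref{thm:pers}). This removes the $\sqrt{\log n}$ factor of \cite{BDSW24} for constant $\delta$. For $\Delta\le n^{1/5}$ the factor can be removed with high probability as well. We then show that the exponents of both $\Delta$ and $\eps$ are optimal (Theorem~\ref{thm:pers-lb}).

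\item \textbf{Non-persistent noise.} Every query is answered afresh. Braverman et al.\ find an independent set of size $\frac{48}{50}|I^*|$ with $O(n\eps^{-2}\log(1/\delta))$ queries. Our main result finds one of size $|I^*|$ in polynomial time with the same order of queries (Theorem~\ref{thm:main}). If the optimum is unique, we recover all of $I^*$. We also show that $o(n/\eps^2)$ queries do not suffice, under a standard assumption of parameterized complexity (Theorem~\ref{thm:np-lb}).
\end{itemize}

Majority votes give an exact solution with $O(n\eps^{-2}\log n)$ queries. The logarithm is necessary for algorithms that do not see the graph \cite{BDSW24}, and it is necessary for other noisy problems such as connectivity \cite{GLX25}. Our algorithm avoids it by exploiting the optimality of $I^*$. The price is running time: the algorithm of \cite{BDSW24} is near-linear, while our polynomial has a very large degree.

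\subsection{Technical overview}

Take $\eps$ to be constant here, and call the vertices of $I^*$ \emph{members}.

\paragraph{Persistent noise setting.}
As in \cite{BDSW24}, we discard vertices whose neighbors give too many positive answers. We allow this test a constant error probability. Then either the greedy algorithm already succeeds, or the degrees of most surviving members drop by a large constant factor. In the second case we recurse on vertices whose answers are still unread. For hardness, we replace each vertex of a hard instance by a clique. The answers on a large clique hardly reveal whether it contains a member, so a reduction can generate them itself. Hardness by simulating the predictions also appears in \cite{GMM25}, under stronger assumptions.

\paragraph{Non-persistent noise setting.}
With $O(n)$ queries, a constant fraction of the vertices may be misclassified. Suppose the errors form small connected clusters. A cluster matters only if our current solution can be augmented inside it. In round $k$ we therefore re-examine only augmenting sets of size at most $k$. Since $I^*$ is optimal, every such set touches a cluster that still matters. These clusters quickly become rare, so the rounds cost $O(n)$ queries in total.

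The difficulty is to keep the clusters small when the degrees are unbounded. We use sequential tests \cite{Wal45,FRPU94}, whose two error probabilities can be set separately. A small false-positive probability is expensive only on members, and a small false-negative probability only on non-members. A random-order greedy pass first groups the vertices into blocks, each of which can be ruled out by testing one common neighbor. We then lower the false-positive probabilities by multiplicative reweighting, until every relevant set of members expects only $O(\log n)$ false positives among its neighbors. The relevant sets are listed by a weighted form of random separation \cite{CCC06}. Finishing on components of logarithmic size is in the spirit of Beck's algorithm for the local lemma \cite{Beck91}.

\section{Preliminaries}

\paragraph{Notation.}
The graph has $n$ vertices and $m$ edges, and $\log$ is to base $2$. For $X,S\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N_S(X)=N(X)\cap S$. We write $d^*(v)=|N(v)\cap I^*|$, and $f(X)=\sum_{v\in X}f(v)$ for a numerical function $f$ on $V$. The standard tools we use are stated in Appendix~\ref{app:prelim}.

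\section{An Improved Algorithm in the Persistent Noise Setting}

\begin{theorem}\label{thm:pers}
There is a randomized algorithm that, given $\delta\in(0,1/2]$, a graph of maximum degree $\Delta\ge1$ and an oracle with persistent noise, runs in expected time $O(n+m)$ and, with probability at least $1-\delta$, outputs an independent set of size
\[
\Omega\Big(\eps\,|I^*|\big/\sqrt{\Delta\log(1/\delta)}\Big).
\]
\end{theorem}

\paragraph{The algorithm and analysis.}

\begin{Algorithm}\label{alg:pers}
Repeated degree reduction.\\
\textbf{Parameters:} $D_i=\Delta/32^i$, \ $L_i=\ln(1/\delta)+i+4$, \ $\tau_i=\sqrt{D_iL_i}/\eps$.

Let $U_0=V$. For $i=0,1,\dots$, as long as $D_i\ge1$:
\begin{enumerate}[nosep]
\item Compute a greedy maximal independent set $I_i$ of $G[U_i]$.
\item Split $U_i$ into $A_i$ and $B_i$ by independent fair coins. For $v\in U_i$, let
\[
e_i(v)=\eps^{-1}\textstyle\sum_{u\in N(v)\cap A_i}\big(\orc(u)-\frac12+\eps\big).
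\]
\item Let $U'_i=\{v\in B_i:e_i(v)\le\tau_i\}$. Let $U_{i+1}$ be the set of vertices of degree at most $D_{i+1}$ in $G[U_i']$.
\end{enumerate}
Output the largest $I_i$.
\end{Algorithm}

Let $k_i=|U_i\cap I^*|$ and $C=1280$. Level $i$ \emph{wins} if $|I_i|\ge k_i/(C\tau_i)$.

\begin{claim}\label{clm:level}
Condition on the execution up to the computation of $I_i$, and suppose that level $i$ does not win. Then $D_{i+1}\ge1$, and $k_{i+1}\ge k_i/4$ with probability at least $1-661e^{-2L_i}$.
\end{claim}
\begin{proof}
We have $|I_i|\ge1$ and $|I_i|\ge|U_i|/(2D_i)\ge k_i/(2D_i)$. As the level does not win,
\[
k_i>C\tau_i,\qquad |U_i|<2D_ik_i/(C\tau_i),\qquad 2D_i>C\tau_i.
\]
Since $\eps\le1/2$, the last inequality gives $D_i>C^2L_i$. Hence $D_{i+1}\ge1$ and $k_i\ge100L_i$.

The answers on $U_i$ have not been read yet. So $e_i(v)$ is a sum of at most $D_i$ independent terms, each in an interval of length $1/\eps$. Its mean is $d_i(v)=|N(v)\cap U_i\cap I^*|$. Call $v$ \emph{misjudged} if it is a member with $e_i(v)>\tau_i$, or if $d_i(v)>2\tau_i$ and $e_i(v)\le\tau_i$. By Hoeffding's inequality, this has probability at most $e^{-2L_i}$.

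Let $Y$ be the number of misjudged members plus the sum of $d_i(v)/D_{i+1}$ over the misjudged non-members. Since $d_i(U_i)\le D_ik_i$, we have $\E Y\le33k_ie^{-2L_i}$. Thus $Y\le k_i/20$ except with probability $660e^{-2L_i}$. Also, $B_i$ contains at least $0.4k_i$ members except with probability $e^{-k_i/50}\le e^{-2L_i}$.

The degrees of the members in $G[U_i']$ sum to at most $d_i(U'_i)$, so at most $d_i(U_i')/D_{i+1}$ members are dropped for their degree. Therefore
\[
k_{i+1}\ge0.4k_i-Y-2\tau_i|U_i|/D_{i+1}\ge0.4k_i-0.05k_i-0.1k_i=k_i/4.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Finalizing the proof of Theorem~\ref{thm:pers}}]
By Claim~\ref{clm:level}, some level wins. We have $\tau_{i+1}\le\tau_i/4$ and $\sum_i661e^{-2L_i}\le\delta$. So with probability at least $1-\delta$, the ratio $k_i/\tau_i$ does not decrease before the first winning level. The output then has size at least $|I^*|/(C\tau_0)$. Each vertex passes to the next level with probability at most $1/2$, which gives the running time.
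\end{proof}

\begin{remark}
For $\Delta\le n^{1/5}$, the algorithm with $\delta=1/2$ has ratio $O(\sqrt\Delta/\eps)$ with high probability. Indeed, in Claim~\ref{clm:level} we have $\E Y\le k_i/40$ and $|U_i|\le D_ik_i$, and the coin and answer of one vertex change $Y$ by at most $32D_i$. By McDiarmid's inequality, the level fails with probability $\exp(-\Omega(k_i/D_i^3))$. Up to the first failure, $k_i/D_i^3\ge k_0/\Delta^3\ge n/(2\Delta^4)$.
\end{remark}

\section{An Exact Algorithm in the Non-persistent Noise Setting}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a graph and an oracle with non-persistent noise, outputs a maximum independent set with probability $1-O(n^{-10})$. In expectation, it makes $O(n/\eps^2)$ queries and takes $\mathrm{poly}(n,1/\eps)$ time.

Moreover, for any $\delta\in(0,1/2]$, success probability $1-\delta$ can be achieved with $O(n\eps^{-2}\log(1/\delta))$ queries and $\mathrm{poly}(n,1/\eps)\log(1/\delta)$ time in the worst case.
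\end{theorem}

Put $T=\lceil\log n\rceil$, $\lambda=106$ and $x_0=2^{40}$. Graphs of bounded size are solved by exhaustive search, so assume that $n$ is large.

A \emph{ballot} on $v$ is the majority of $O(1/\eps^2)$ fresh queries to $v$, written as $+1$ (member) or $-1$. We use enough queries that a ballot is wrong with probability at most $2^{-\lambda-1}$. Our goal is to draw $O(n)$ ballots in expectation.

A \emph{walk} on $v$ is the sequence of partial sums of independent ballots on $v$. For integers $a,b\ge1$, the procedure $\Test(v,a,b)$ runs a new walk until it reaches $b$ (\emph{pass}) or $-a$ (\emph{fail}). By Proposition~\ref{prop:walk}:
\begin{itemize}[nosep]
\item a member fails with probability at most $2^{-\lambda a}$, and costs at most $2b$ ballots in expectation;
\item a non-member passes with probability at most $2^{-\lambda b}$, and costs at most $2a$ ballots in expectation.
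\end{itemize}
The algorithm has three phases. We analyze each one after stating it.

\subsection{Forming blocks}

\begin{Algorithm}\label{alg:A}
The first phase.\\
\textbf{Output:} a partition of $V$ into \emph{blocks} $B$ with integer weights $\kappa(B)\ge|B|$.
\begin{enumerate}[nosep]
\item Each $u\in V$ independently draws $r(u)\in\{0,\dots,T\}$ with $\Pr(r(u)\ge i)=2^{-i}$.
\item Go through all $u\in V$ in non-increasing order of $r(u)$. Let $B$ be the set of neighbors of $u$ that are not yet in a block. If $B\ne\emptyset$ and $\Test(u,1,r(u)+|B|)$ passes, then $B$ becomes a block with \emph{owner} $u$ and weight $\kappa(B)=r(u)+|B|$.
\item Each remaining vertex becomes a block of weight $1$ with no owner.
\end{enumerate}
\end{Algorithm}

Write $\kappa(v)$ for the weight of the block containing $v$, and let
\[
\ell(u)=\sum_{v\in N(u)}2^{-\kappa(v)}.
\]
A block is \emph{false} if it has an owner that is not a member. Note that a block containing a member is either false or has no owner.

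\begin{lemma}\label{lem:A}
Each of the following has expectation $O(n)$: the number of ballots in Algorithm~\ref{alg:A}, and the quantities
\[
\sum_B\kappa(B),\qquad \sum_{B\text{ false}}\kappa(B)^2,\qquad \sum_v\big(d^*(v)2^{-\kappa(v)}\big)^2,\qquad \sum_{v\in I^*}\big(\kappa(v)+\ell(v)\big).
\]
\end{lemma}
\begin{proof}
The first sum is at most $n+r(V)$, and $\E\, r(u)\le1$. A non-member costs at most two ballots in expectation. A member passes with probability at least $1/2$, so its expected cost is at most four times the expected weight of the block it creates. This bounds the ballots.

Given the past, a non-member creates its proposed block $B$ with probability at most $2^{-\lambda\kappa(B)}\le\kappa(B)^{-2}$. This bounds the second sum.

For the third, draw all walks in advance and let $d=d^*(v)$. Suppose some member neighbor $u$ of $v$ has $r(u)\ge i$ and a walk that never reaches $-1$. Then $v$ joins a block no later than the turn of $u$, so $\kappa(v)>i$. Hence $\Pr(\kappa(v)\le i)\le\exp(-d2^{-i-1})$ for $i\le T$. As $d\le2^T$,
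\[
\E\big(d2^{-\kappa(v)}\big)^2\le1+\sum_{i\le T}d^24^{-i}\exp(-d2^{-i-1})=O(1).
\]
Finally, $\sum_{v\in I^*}\kappa(v)\le n+\sum_{B\text{ false}}\kappa(B)^2$ and $\ell(I^*)=\sum_vd^*(v)2^{-\kappa(v)}$.
\end{proof}

\subsection{Choosing the acceptance thresholds}

The second phase maintains an integer threshold $b(u)$ for each vertex. We always write $p(u)=2^{-b(u)}$. To \emph{raise} a set $M$ is to add $1$ to $b(u)$ for every $u\in N(M)$. This lowers $p(V)$ by $p(N(M))/2$ and increases $b(I^*)$ by $|N(M)\cap I^*|$.

For $x\ge1$, the procedure $\Sample(x)$ makes no queries and works as follows, with all choices independent.
\begin{itemize}[nosep]
\item \emph{Mark} each vertex $u$ with probability $p(u)/x$.
\item \emph{Activate} each block $B$ with probability $2^{-\kappa(B)}$, and select a uniformly random subset of each active block.
\item Form an auxiliary graph whose nodes are the marked vertices and the selected subsets. Join two marked vertices if they are adjacent in $G$. Join a marked vertex to a selected subset if it has a neighbor in that subset.
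\item For each connected component, output the union of its selected subsets.
\end{itemize}
One run outputs at most $2n$ sets.

\begin{Algorithm}\label{alg:B}
The second phase.\\
\textbf{Output:} thresholds $b$ and a list $\cL$ of polynomially many independent sets.
\begin{enumerate}[nosep]
\item Set $b(u)=\kappa(u)+\lceil\ell(u)\rceil$ for all $u$.
\item For each $v$ in turn, raise $\{v\}$ as long as $p(N(v))>4^{\kappa(v)}$.
\item For $x=2^T,2^{T-1},\dots,2x_0$:
\begin{enumerate}[nosep]
\item Let $\cF$ be the family of sets output by $2^{12T}$ runs of $\Sample(x)$.
\item For each $u$ independently, with probability $x^{-1/4}$ run $\Test(u,1,b(u)+\log x)$. Let $Y$ be the set of vertices that pass.
\item Discard every $M\in\cF$ with $|N(M)\cap Y|\ge x^{1/4}T/4$.
\item While some remaining $M\in\cF$ has $p(N(M))>x^{3/4}T$, raise $M$.
\end{enumerate}
\item Run $\Sample(x_0)$ a total of $(2^{10}x_0)^T$ times. Let $\cL$ consist of all independent subsets of the output sets of size at most $T$.
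\end{enumerate}
\end{Algorithm}

Initially $p(V)\le n$, and each raise lowers $p(V)$ by at least $2$. So there are at most $n$ raises, we always have $b(u)=O(n)$, and the phase takes expected polynomial time.

For the analysis, we partition $V$ into \emph{sites}. Each non-member $u$ is a site of weight $w(u)=b(u)$. Each nonempty set $s=B\cap I^*$, with $B$ a block, is a site of weight $w(s)=\kappa(B)$. In both cases $w(s)\ge|s|$, and $w(s)\ge\kappa(v)$ for $v\in s$. Two sites are adjacent, written $s\sim s'$, if an edge of $G$ joins them. Two sites of members are never adjacent. After Step~2,
\begin{equation}\label{eq:nbr}
\sum_{s'\sim s}2^{-w(s')}\ \le\
\begin{cases}
\ell(u)\le w(s)&\text{if $s$ is a non-member $u$},\\
p(N(s))\le|s|\,4^{w(s)}&\text{if $s\subseteq I^*$}.
\end{cases}
\end{equation}
In particular, the left side is always at most $8^{w(s)}$.

A \emph{pattern} is a connected set $\Gamma$ of sites of total weight at most $T$. Let $M(\Gamma)$ be the set of members in its sites, and call $p(N(M(\Gamma)))$ its \emph{load}. Thresholds only increase, so a pattern was also a pattern at all earlier times.

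\begin{claim}\label{clm:sample}
If a pattern $\Gamma$ with $|\Gamma|$ sites has load at most $xT$, then $\Sample(x)$ outputs $M(\Gamma)$ with probability at least $x^{-|\Gamma|}2^{-8T}$.
\end{claim}
\begin{proof}
With probability at least $x^{-|\Gamma|}4^{-T}$, all non-members of $\Gamma$ are marked and all its other sites are selected. Then $\Gamma$ is a component of the auxiliary graph, unless one of the following happens:
\begin{itemize}[nosep]
\item another vertex adjacent to $M(\Gamma)$ is marked;
\item another vertex adjacent to a non-member of $\Gamma$ is marked;
\item another block containing a neighbor of a non-member of $\Gamma$ is activated.
\end{itemize}
In the first case the individual probabilities sum to at most $T$, by the load bound. In each of the other two cases they sum to at most $\sum_{u\in\Gamma\setminus I^*}\ell(u)\le T$. These choices are independent of each other and of the previous ones, and each has probability at most $1/2$. Since $1-y\ge4^{-y}$ on $[0,1/2]$, none of them occurs with probability at least $4^{-3T}$.
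\end{proof}

\begin{lemma}\label{lem:B}
Given any outcome of the first phase, the following holds at the end of Algorithm~\ref{alg:B} with probability at least $1-n^{-10}$:
\begin{equation}\label{eq:good}
\text{every pattern $\Gamma$ has load at most $x_0T$ and satisfies $M(\Gamma)\in\cL$.}
\end{equation}
Moreover, taking expectations over both phases, $\E\, b(I^*)=O(n)$ and the expected number of ballots is $O(n)$.
\end{lemma}
\begin{proof}
We show by induction that all patterns have load at most $xT$ when iteration $x$ of Step~3 begins. This is trivial for $x=2^T$. In iteration $x$, consider three events.
\begin{enumerate}[label=(\roman*)]
\item \emph{$\cF$ contains every set that $\Sample(x)$ outputs with probability at least $2^{-10T}$.} There are at most $2n2^{10T}$ such sets, and each is missed with probability at most $e^{-n^2}$.
\item \emph{Every $M\in\cF$ with $|N(M)\cap I^*|>x^{1/2}T$ is discarded.} The expected number of members in $N(M)\cap Y$ exceeds $x^{1/4}T/2$. By the Chernoff bound, $M$ survives with probability at most $\exp(-x^{1/4}T/16)\le e^{-64T}$.
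\item \emph{No $M\in\cF$ with $M\subseteq I^*$ and $p(N(M))\le xT$ is discarded.} Each $u\in N(M)$ is a non-member and lies in $Y$ with probability at most $p(u)/x$. So $\E|N(M)\cap Y|\le T$, and $M$ is discarded with probability at most $2^{-256T}$.
\end{enumerate}
Since $|\cF|\le2^{14T}$, these events hold in all iterations with probability at least $1-n^{-11}$. Assume that they do.

Let $\Gamma$ be a pattern at the end of iteration $x$. It has at most $T$ sites. Cut an Euler tour of a spanning tree of $\Gamma$ into segments. This covers $\Gamma$ by at most $2\log x$ patterns, each with at most $T/\log x+1$ sites. At the start of the iteration, each of these pieces had load at most $xT$. By Claim~\ref{clm:sample}, its set of members is output with probability at least $2^{-T}x^{-1}2^{-8T}\ge2^{-10T}$. By (i) and (iii), this set lies in $\cF$ and is not discarded. So after Step~3(d), the load of $\Gamma$ is at most $2\log x\cdot x^{3/4}T\le xT/2$. This completes the induction.

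In Step~4, each $M(\Gamma)$ is therefore output with probability at least $(2^8x_0)^{-T}$ per run. The argument for (i) shows that all these sets are found, except with probability $e^{-\Omega(n^2)}$. This proves \eqref{eq:good}.

We now bound $b(I^*)$. Its expectation after Step~1 is $O(n)$ by Lemma~\ref{lem:A}. Suppose Step~2 raises $\{v\}$ exactly $h(v)\ge1$ times. The first of these raises lowers $p(V)$ by more than $2^{h(v)-2}4^{\kappa(v)}$. Using $h^2\le2^{h+1}$, we get $\sum_vh(v)^24^{\kappa(v)}\le8n$. So Step~2 increases $b(I^*)$ by
\[
\sum_vh(v)d^*(v)\le4n+\frac12\sum_v\big(d^*(v)2^{-\kappa(v)}\big)^2,
\]
which has expectation $O(n)$. Iteration $x$ of Step~3 makes at most $2n/(x^{3/4}T)$ raises. By (ii), each adds at most $x^{1/2}T$ to $b(I^*)$. The total increase is at most $\sum_x2nx^{-1/4}=O(n)$. The event that (ii) ever fails contributes only $o(1)$ to the expectation, as $b(I^*)=O(n^2)$ always.

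Finally, iteration $x$ draws $O\big(x^{-1/4}(\E\, b(I^*)+n\log x)\big)$ ballots in expectation. These bounds sum to $O(n)$.
\end{proof}

\subsection{Repairing the solution}

Let $S$ be an independent set. A set $M$ is \emph{augmenting} if it is independent, disjoint from $S$, and $|M|>|N_S(M)|$. It is \emph{minimal} if no proper subset is augmenting. In that case $M\cup N_S(M)$ induces a connected graph, since otherwise one of its components would give a smaller augmenting set.

A \emph{$k$-candidate} is a minimal augmenting set $M\in\cL$ such that
\[
|M|+|N_S(M)|\le k,\qquad 2^{\kappa(v)}\le k\ \text{ for } v\in M,\qquad \ell(u)\le k\ \text{ for } u\in N_S(M).
\]
We will label vertices ``yes'' or ``no''. A candidate $M$ is \emph{contradicted} if a vertex of $M$ is labeled no or a vertex of $N_S(M)$ is labeled yes. It is \emph{complete} if all of $M\cup N_S(M)$ is labeled.

\begin{Algorithm}\label{alg:C}
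The third phase.\\
\textbf{Output:} an independent set $S$.
\begin{enumerate}[nosep]
\item For each block $B$ with an owner $u$, run $\Test(u,\kappa(B),\kappa(B))$. If it passes, $B$ is \emph{confirmed}. Set $a(v)=1$ in confirmed blocks and $a(v)=\kappa(v)$ elsewhere.
\item Give each vertex $v$ one new walk, which is never restarted, and let $\sigma(v)$ be its current position. The operation $\Label(v,k)$ advances this walk until $\sigma(v)\ge b(v)+k^2$ (label yes) or $\sigma(v)\le-a(v)-k^2$ (label no).
\item Let $S$ be the set of $v$ for which $\Label(v,0)$ gives yes. While $S$ spans an edge, advance the walks of its two endpoints by one step, and remove from $S$ each endpoint $v$ with $\sigma(v)\le-a(v)$.
\item For rounds $k=1,\dots,2n$, erase all labels and do the following.
\begin{enumerate}[nosep]
\item While there is an incomplete, uncontradicted $k$-candidate $M$, apply $\Label(\cdot,k)$ to the unlabeled vertices of $M\cup N_S(M)$.
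\item While there is a complete, uncontradicted $k$-candidate $M$, replace $S$ by $(S\setminus N_S(M))\cup M$.
\end{enumerate}
\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
Until the final proof, fix an outcome of the first two phases that satisfies \eqref{eq:good}. Imagine the walks of Step~2 drawn in full.

A non-member $u$ is an \emph{open} site if its walk ever reaches $b(u)$. A site $B\cap I^*$ is open if $B$ is confirmed, or if the walk of one of its vertices ever reaches $-\kappa(B)$. An open site is \emph{$k$-faulty} if it contains a non-member $v$ whose walk reaches $b(v)+k^2$, or a member $v$ whose walk reaches $-a(v)-k^2$. A vertex that is labeled wrongly in some round $j\ge k$ lies in a $k$-faulty site.

Different sites depend on different ballots, so they are independent. Moreover,
\begin{equation}\label{eq:open}
\Pr(s\text{ is open})\le2^{-105w(s)},\qquad \Pr(s\text{ is $k$-faulty})\le2^{-105w(s)}\,2^{-\lambda k^2}.
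\end{equation}
For a non-member, this is Proposition~\ref{prop:walk}. For $s=B\cap I^*$, the block is confirmed with probability at most $2^{-\lambda w(s)}$, because its owner, if any, is a non-member. The two probabilities are thus at most $(1+|s|)2^{-\lambda w(s)}$ and $2|s|2^{-\lambda(w(s)+k^2)}$. Now use $1+|s|\le2|s|\le2^{w(s)}$.

A \emph{cluster} is a connected component of the open sites. We identify it with the set of vertices it contains. No edge joins two different clusters. A cluster $C$ is \emph{$k$-tame} if it is a pattern, has no $k$-faulty site, and satisfies $\sum_{s\in C}8^{w(s)}\le k$.

\begin{lemma}\label{lem:tame}
For every site $s_0$ and $1\le k\le n$, the probability that $s_0$ lies in a cluster that is not $k$-tame is at most $3k^{-20}$.
\end{lemma}
\begin{proof}
Let $P$ range over the self-avoiding paths of sites that start at $s_0$. Write $w(P)$ for the total weight of $P$ and $s_P$ for its last site. By \eqref{eq:nbr}, $\sum_{s'\sim s}2^{-2w(s')}\le8^{w(s)}/2$ for every $s$. Hence the total contribution of paths of a given length to the following sum at least halves when the length grows by one. The trivial path contributes at most $1/4$, so
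\begin{equation}\label{eq:kraft}
\sum_P8^{w(s_P)}\,2^{-5w(P)}\le1/2.
\end{equation}
By \eqref{eq:open} and \eqref{eq:kraft}, the probability that some path with $2^{5w(P)}>k$ is entirely open is at most $k^{-20}$. If there is no such path, \eqref{eq:kraft} shows that the cluster $C$ of $s_0$ has $\sum_{s\in C}8^{w(s)}\le k$. Similarly, the probability that some open path ends in a $k$-faulty site is at most $2^{-\lambda k^2}\le k^{-20}$.

It remains to bound the probability that $C$ has weight more than $T$. Examine $s_0$, and then repeatedly examine a new neighbor of the open sites found so far. Stop when there is no such neighbor, or when the total weight $W$ of the open sites found exceeds $T$.

The open sites found before the last examination, if any, form a pattern. Every examined site other than $s_0$ is adjacent to this pattern. By \eqref{eq:nbr} and \eqref{eq:good}, the examined sites therefore satisfy
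\[
\sum_s2^{-w(s)}\le1+T+x_0T.
\]
Examining $s$ multiplies $2^{50W}$ by a factor whose conditional expectation is at most $1+2^{-55w(s)}\le\exp(2^{-54}2^{-w(s)})$. Dividing by these bounds gives a supermartingale. Hence
\[
\E\,2^{50W}\le\exp\big(2^{-54}(x_0+2)T\big)\le2^T,
\]
and $\Pr(W>T)\le2^{-49T}\le k^{-20}$.
\end{proof}

The \emph{deficit} of a cluster $C$ is $|I^*\cap C|-|S\cap C|$.

\begin{lemma}\label{lem:repair}
From the end of Step~3 on, the following statements hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is independent and agrees with $I^*$ outside the clusters. Each replacement in Step~4(b) takes place inside one cluster and lowers its deficit.
\item Replacing $I^*$ by $S$ on any collection of clusters gives an independent set. In particular, deficits are non-negative.
\item A $k$-tame cluster has deficit zero after round $2k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
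(i) A member $v$ outside the clusters has $a(v)=\kappa(v)$, and its walk never reaches $-a(v)$. So it enters $S$ in Step~3 and stays there during that step. A non-member that enters $S$ is open. In a replacement, each vertex of $M$ is a member outside $S$ or a non-member labeled yes. Each vertex of $N_S(M)$ is a non-member in $S$ or a member labeled no. By induction, all these vertices lie in open sites. They lie in one cluster because $M\cup N_S(M)$ is connected.

(ii) An edge between $S$ and $I^*$ joins $S\setminus I^*$ to $I^*\setminus S$. By (i), it lies inside one cluster.

(iii) Let $C$ be $k$-tame, with positive deficit at the start of a round $j\ge k$. Then $(I^*\cap C)\setminus S$ is augmenting, since its neighbors in $S$ lie in $(S\cap C)\setminus I^*$. Let $M$ be a minimal augmenting subset of it. By \eqref{eq:good}, we have $M\in\cL$. The bound $\sum_{s\in C}8^{w(s)}\le k$, together with $\ell(u)\le b(u)$, shows that $M$ is a $j$-candidate.

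All labels in $C$ are correct in this round. So $M$ is complete and uncontradicted after Step~4(a). Replacements in other clusters do not affect $M$, so Step~4(b) makes a replacement in $C$. The deficit of $C$ is at most $|C|\le k$, so the rounds $k,\dots,2k-1$ reduce it to zero.
\end{proof}

Let $Z_k$ be the set of members in clusters of positive deficit at the start of round $k$. Apply Lemmas~\ref{lem:tame} and~\ref{lem:repair} with $\lfloor k/2\rfloor$ in place of $k$. For every member $v$ and every $k\le2n$, we get
\begin{equation}\label{eq:Z}
\Pr(v\in Z_k)=O(k^{-20}).
\end{equation}
The next claim uses the optimality of $I^*$ to confine the queries.

\begin{claim}\label{clm:touch}
At the start of round $k$, every minimal augmenting set $M$ is contained in $Z_k$ or contains a vertex of $N(Z_k)$.
\end{claim}
\begin{proof}
Let $J$ be obtained by replacing $I^*$ by $S$ on all clusters of deficit zero. By Lemma~\ref{lem:repair}, $J$ is a maximum independent set and $J\setminus S\subseteq Z_k\subseteq J$.

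Let $M_1=M\cap Z_k$ and $M_2=M\setminus Z_k$, and suppose $M$ avoids $N(Z_k)$. The set $M_2$ is independent and disjoint from $J$. As $J$ is maximum, $M_2$ has at least $|M_2|$ neighbors in $J$. These neighbors lie outside $Z_k$, hence in $S$. None of them is adjacent to $M_1$, since $M_1\subseteq J$. Therefore
\[
|N_S(M_1)|\le|N_S(M)|-|M_2|<|M_1|,
\]
and minimality gives $M=M_1$.
\end{proof}

\begin{lemma}\label{lem:cost}
The number $Q_k$ of vertices labeled in round $k$ satisfies $\E\, Q_k=O(k^{-18})\cdot(n+\ell(I^*))$.
\end{lemma}
\begin{proof}
The set $S$ does not change during Step~4(a). By Claim~\ref{clm:touch}, each candidate $M$ processed in that step is of one of three kinds.

First, we may have $M\subseteq Z_k$. Then $M\cup N_S(M)$ lies in $Z_k\cup N_S(Z_k)$. The set $N_S(Z_k)$ lies in clusters of positive deficit, so it has at most $|Z_k|$ vertices. These candidates label at most $2|Z_k|$ vertices in total.

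Second, $M$ may contain a vertex $y\in N(Z_k)$ that is labeled no once $M$ has been processed. Then $y$ had no label before, since $M$ was uncontradicted. So each such $y$ accounts for just one candidate, and hence for at most $k$ labels. Also, $2^{\kappa(y)}\le k$, and a vertex $v$ has at most $k\,\ell(v)$ neighbors with this property. These candidates label at most $k^2\ell(Z_k)$ vertices.

Third, $M$ may contain a vertex $y\in N(Z_k)$ that is labeled yes. Such a $y$ is a non-member, and a given non-member is labeled yes in round $k$ with probability at most $2^{-\lambda k^2}$. Consider the bipartite subgraph of $G$ between
\[
\{v\notin S:\ 2^{\kappa(v)}\le k,\ |N_S(v)|\le k\}\qquad\text{and}\qquad\{u\in S:\ \ell(u)\le k\}.
\]
Its degrees are at most $k^2$, and $M\cup N_S(M)$ is a connected subset of it of size at most $k$. So the candidates containing $y$ label at most $k^{2k}\le2^{2k^2}$ vertices in total.

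Altogether, $\E\, Q_k\le\E\big[2|Z_k|+k^2\ell(Z_k)\big]+n2^{-k^2}$. Now apply \eqref{eq:Z}.
\end{proof}

\begin{proof}[\textbf{Finalizing the proof of Theorem~\ref{thm:main}}]
By Lemmas~\ref{lem:B} and~\ref{lem:tame}, with probability $1-O(n^{-10})$ the event \eqref{eq:good} holds and all clusters are $n$-tame. By Lemma~\ref{lem:repair}, the output is then an independent set of size $|I^*|$.

It remains to count the ballots of the third phase. Step~1 draws $O(n)$ ballots in expectation, by Lemma~\ref{lem:A}. We also have $\E\, a(V)=O(n)$. Indeed, false blocks contribute at most $\sum_{B\text{ false}}\kappa(B)^2$ to $a(V)$. A block $B$ owned by a member is unconfirmed with probability at most $2^{-\lambda\kappa(B)}$, in which case it contributes at most $\kappa(B)^2$. All other vertices contribute $1$ each.

Let $k(v)$ be the last round in which $v$ is labeled, or $0$ if there is none. The walk of a non-member $v$ is never advanced below $-a(v)-k(v)^2$. The walk of a member $v$ is never advanced above $b(v)+k(v)^2$ plus the number of its steps in the loop of Step~3. Every iteration of that loop also advances the walk of a non-member. By Proposition~\ref{prop:walk}, the expected number of ballots in Steps~2--4 is therefore
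\[
O\Big(\E\Big[a(V)+b(I^*)+\sum_{k\le2n}k^2Q_k\Big]\Big).
\]
This is $O(n)$ by Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:cost}. Here the failure of \eqref{eq:good} contributes only $n^{-10}\cdot O(n^4)$, since $Q_k\le n$.

The list $\cL$ has polynomial size and is closed under taking subsets, so candidates can be found in polynomial time. Each loop in Step~4 runs at most $n$ times per round. This proves the first statement.

For the second, abort a run when its queries or its time exceed ten times the bound on their expectation. A run then succeeds with probability at least $1/2$. Return the largest independent set found in $\lceil\log(1/\delta)\rceil$ independent runs.
\end{proof}

\section{Discussion and Open Problems}

With non-persistent noise, exact MIS in polynomial time needs $\Theta(n/\eps^2)$ queries, under the assumption of Theorem~\ref{thm:np-lb}. With persistent noise, $\sqrt\Delta/\eps$ has the optimal exponents. The following problems remain.
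\begin{itemize}
\item For \textbf{persistent noise}, our lower bound leaves a factor of $(\sqrt\Delta/\eps)^{o(1)}$, and it covers only degrees $\Delta=n^{\Omega(1)}$. We do not know whether the same exponent is forced for large constant $\Delta$.
\item For \textbf{non-persistent noise}, can $O(n/\eps^2)$ queries give an exact solution in near-linear time?
\item Claim~\ref{clm:touch} compares sets by size. Does Theorem~\ref{thm:main} extend to \textbf{weighted} graphs?
\end{itemize}

\appendix

\section{Technical Preliminaries}\label{app:prelim}

\begin{proposition}[Hoeffding, McDiarmid, Chernoff]
Let $X$ be a function of independent variables, and suppose that changing the $i$-th variable changes $X$ by at most $c_i$. Then each of $\Pr(X\ge\E X+t)$ and $\Pr(X\le\E X-t)$ is at most $\exp(-2t^2/\sum_ic_i^2)$.

If $X$ is a sum of independent indicators with mean $\mu$, then $\Pr(X\le\mu/2)\le e^{-\mu/8}$, and $\Pr(X\ge z)\le2^{-z}$ for $z\ge6\mu$.
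\end{proposition}

\begin{proposition}\label{prop:walk}
Let $\sigma_t$ be a walk on a member. It ever reaches $-z$ with probability at most $2^{-\lambda z}$. If an adaptive procedure reveals $\tau$ of its steps, then $\E\,\tau\le2\,\E\max_{t\le\tau}\sigma_t$. The same statements hold for $-\sigma_t$ on a non-member.
\end{proposition}
\begin{proof}
Let $\zeta\le2^{-\lambda-1}$ be the error probability of a ballot. By the gambler's ruin formula, the first probability is $(\zeta/(1-\zeta))^z$. For the second statement, apply optional stopping to $\sigma_t-(1-2\zeta)t$ at time $\min(\tau,t')$, and let $t'\to\infty$.
\end{proof}

\begin{proposition}[\cite{Has99,Zuc07}]\label{prop:gap}
For every $\gamma\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs with independence number at least $N^{1-\gamma}$ from those with independence number at most $N^\gamma$.
\end{proposition}

\begin{proposition}[\cite{FHRV09}]\label{prop:w1}
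The following problem, \textsc{Multicolored Independent Set}, is $\mathsf{W[1]}$-hard with parameter $k$: given a graph partitioned into $k$ cliques, decide whether it has an independent set of size $k$.
\end{proposition}

Both lower bounds use the following construction. A \emph{blow-up} of a graph $H$ replaces each vertex by a clique, and each edge by a complete bipartite graph. Independent sets of the blow-up project to independent sets of $H$ of the same size. A \emph{random lift} of a maximum independent set $J$ of $H$ picks one uniformly random vertex from the clique of each $v\in J$. It is a maximum independent set of the blow-up.

The \emph{null oracle} answers as if no vertex were a member, so a reduction can simulate it. When we run an algorithm with this oracle, we enforce its time and query bounds and check its output.

Let $P_0$ and $P_1$ be the laws of one answer on a non-member and on a member. For $\eps\le1/4$,
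\begin{equation}\label{eq:chi}
\mathrm{KL}(P_0\|P_1)\le\chi^2(P_0\|P_1)=\chi^2(P_1\|P_0)=\frac{4\eps^2}{1/4-\eps^2}\le22\eps^2.
\end{equation}

\section{A Lower Bound for the Persistent Noise Setting}

\begin{theorem}\label{thm:pers-lb}
Fix $\eta\in(0,1)$, $c\in(0,1/4]$ and $\beta\in[0,1/2]$. Let $\eps=c\Delta^{-\beta}$, where $\Delta$ is a given bound on the maximum degree. Suppose a randomized polynomial-time algorithm with persistent noise returns a $(\sqrt\Delta/\eps)^{1-\eta}$-approximation with probability at least $1/2$.
\begin{enumerate}[label=(\alph*),nosep]
\item If it does so on all inputs, then $\mathsf{NP}\subseteq\mathsf{BPP}$.
\item If, for some fixed $a>0$, it does so on all inputs with $\Delta\le n^a$, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.
\end{enumerate}
\end{theorem}

The range of $\beta$ runs from constant $\eps$ to $\eps=\Theta(\Delta^{-1/2})$, where $\sqrt\Delta/\eps$ meets the greedy ratio $\Theta(\Delta)$.

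\begin{proof}
Apply Proposition~\ref{prop:gap} with $\gamma=\eta/4$, and let $H$ be an instance with $N$ vertices, $N$ large. Set $\Delta=\lceil N^{2/(1+2\beta)}\rceil\ge N$ and $L=\lfloor\Delta/N\rfloor$. Then
\[
\eps^2N/L\le2c^2\le1/8\qquad\text{and}\qquad\sqrt\Delta/\eps=O(N).
\]
Let $G_H$ be the blow-up of $H$ with cliques of size $L$. Its degrees are below $\Delta$. Let $I^*$ be a random lift of a fixed maximum independent set of $H$.

Consider the likelihood ratio of the true answers, averaged over the lift, with respect to the null answers. It is a product of at most $N$ independent factors, one for each clique that contains a member. Each factor is the average of $L$ independent single-vertex likelihood ratios. By \eqref{eq:chi}, the second moment of the ratio under the null oracle is at most $(1+22\eps^2/L)^N<16$. By Cauchy--Schwarz, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:cs}
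\Pr\nolimits_{\rm null}(\mathcal E)\ge\Pr\nolimits_{\rm true}(\mathcal E)^2/16.
\end{equation}

(a) Suppose $H$ has independence number at least $N^{1-\gamma}$. With true answers, the algorithm finds an independent set of size $\Omega(N^{\eta-\gamma})\ge N^{2\gamma}$ with probability at least $1/2$. By \eqref{eq:cs}, it does so with null answers with probability at least $1/64$. In the other case of the gap problem, no such set exists. So the gap problem has a one-sided randomized polynomial-time algorithm.

(b) Let $\mu$ be any distribution on the yes-instances with $N$ vertices. Draw $t=\lceil\Delta^{1/a}\rceil$ independent instances $H_1,\dots,H_t$ from $\mu$. Run the algorithm on the disjoint union of the graphs $G_{H_i}$, with independent lifts. This input satisfies $\Delta\le n^a$.

With probability at least $1/2$, the output has at least $tN^{2\gamma}$ vertices. It has at most $N$ vertices in each copy, so it then has more than $N^\gamma$ vertices in at least a $1/N$ fraction of the copies. Hence some fixed copy $i$ gets more than $N^\gamma$ vertices with probability at least $1/(2N)$.

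Replace the answers in copy $i$ by null answers. The proof of \eqref{eq:cs} still applies, so this probability remains at least $1/(64N^2)$. Now fix everything except $H_i$ by averaging. We obtain a polynomial-size circuit that accepts yes-instances of $\mu$-measure at least $1/(64N^2)$ and rejects all no-instances.

Apply this repeatedly, with $\mu$ uniform on the yes-instances not yet accepted. There are at most $2^{N^2}$ instances, so the disjunction of $O(N^4)$ such circuits decides the gap problem.
\end{proof}

\section{A Lower Bound for the Non-persistent Noise Setting}

Unlike the lower bounds of \cite{BDSW24}, the following one applies to algorithms that see the graph. It needs a complexity assumption, since with unlimited time no queries are required.

\begin{theorem}\label{thm:np-lb}
Let $g$ be computable, non-decreasing and unbounded. Let $\eps=\eps(n)\in[n^{-O(1)},1/4]$ be computable in polynomial time. Suppose a randomized polynomial-time algorithm with non-persistent noise finds a maximum independent set with probability at least $2/3$, using at most $n/(g(n)\eps^2)$ queries. Then every problem in $\mathsf{W[1]}$ has a randomized fixed-parameter algorithm.
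\end{theorem}
\begin{proof}
We solve the problem of Proposition~\ref{prop:w1}. Let $H$ have $N$ vertices, partitioned into cliques $V_1,\dots,V_k$. Let $R\ge N$ be the least integer with $g(R)\ge800k^2(2k)^k$. Repeat the following step.
\begin{enumerate}[nosep]
\item Blow up each vertex of $V_i$ into a clique of size $L_i=\lceil R/|V_i|\rceil$. The resulting graph has $n$ vertices, with $R\le n\le2kR$.
\item Run the algorithm with the null oracle. Accept if it outputs an independent set of size $k$.
\item Call $v\in V_i$ \emph{heavy} if its clique received more than $L_i/(400k\eps^2)$ queries. Choose $i\in[k]$ uniformly, and delete all vertices of $V_i$ that are not heavy. Reject if $V_i$ becomes empty.
\end{enumerate}
The procedure never accepts a no-instance. The number of heavy vertices in $V_i$ is at most
\[
\frac{400k\,n}{g(n)L_i}\le\frac{800k^2|V_i|}{g(n)}\le\frac{|V_i|}{(2k)^k}.
\]
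So each step divides $\prod_i|V_i|\le N^k$ by at least $(2k)^k$. The procedure therefore ends within $1+\log N/\log(2k)$ steps.

Suppose the current graph has an independent set $J$ of size $k$. Consider the run that is halted just before any query that would make a vertex of $J$ heavy. This halting rule depends on $J$, but not on a lift of $J$. For a fixed lift, the KL divergence from the null run to the true run equals $\mathrm{KL}(P_0\|P_1)$ times the expected number of queries to the lift in the null run. By \eqref{eq:chi}, its average over a random lift is at most
\[
22\eps^2\sum_{i=1}^k\frac1{L_i}\cdot\frac{L_i}{400k\eps^2}=\frac{22}{400}.
\]
By Pinsker's inequality and concavity, the average total variation distance is below $1/6$.

The true run is halted or finds an independent set of size $k$ with probability at least $2/3$. So the null run does the same with probability at least $1/2$. Consequently, with probability at least $1/(2k)$, the step either accepts or keeps all of $J$.

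A yes-instance is thus accepted with probability at least $(2k)^{-1-\log N/\log(2k)}=1/(2kN)$. Repeating the procedure $O(kN)$ times gives a randomized algorithm with running time $f(k)N^{O(1)}$ for a computable function $f$.
\end{proof}

\end{document}
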